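# Isomorphisms and subgroups of free topological groups on finite complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the free and the free abelian topological groups on finite CW-complexes. The groups $F(X)$ and $F(Y)$ are topologically isomorphic if and only if $X$ and $Y$ have the same dimension and homotopy equivalent suspensions. For $A(X)$ and $A(Y)$ the complete invariants are dimension and homology. We also prove a Nielsen–Schreier theorem with a necessary and sufficient condition. A closed subgroup whose coset space is a finite complex, and whose quotient map has a local section, is free on a finite complex exactly when its classifying space is the suspension of a finite complex. In the abelian case, a closed subgroup with locally compact quotient is free only if it is open. The main tool is the trading of cells inside a topological group.

## §1. Introduction

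A free group is determined by the size of its basis, and all its subgroups are free. Topological counterparts of these two facts have been sought since Markov [14] and Graev [9] founded the theory of the free topological group $F(X)$ and the free abelian topological group $A(X)$. Which spaces have isomorphic groups? Which closed subgroups are again free?

On the second question, the results closest to ours are the following. Throughout, $I=[0,1]$.

**Theorem 1.1** (Nickolas [19]; Leiderman, Morris and Pestov [12]). *If $X$ is a finite-dimensional compact metrizable space, then $F(X)$ embeds in $F(I)$, and $A(X)$ embeds in $A(I)$, as a closed subgroup.* ∎

**Theorem 1.2** (Brown and Hardy [4]; Nickolas [18]). *A closed subgroup of the Graev free topological group on a $k_\omega$-space is free if it has a Schreier transversal depending continuously on the coset. In particular, open subgroups are free.* ∎

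**Theorem 1.3** (Clarke [5]). *For $n>1$, the commutator subgroup of the free topological group on $S^n$ is not projective, and hence not free.* ∎

For recent restrictions on subgroups see [13]. We know of no criterion for freeness in a class containing both free and non-free subgroups.

On the first question, Graev [9] settled the case of countable compact spaces, and Okunev [20] gave a general way of producing isomorphisms from retractions. See [23] and [1, Ch. 7] for surveys. The basic invariant is dimension.

**Theorem 1.4** (Pestov [22]). *If $F(X)\cong F(Y)$ or $A(X)\cong A(Y)$, then $\dim X=\dim Y$.* ∎

For compact polyhedra of positive dimension, the dimension determines the linear topological space $C_p(X)$ (Pavlovskiĭ [21]). The groups remember more. By Milnor [17], $F(X)$ is a model for the loop space of a suspension. By Dold and Thom [6], the homotopy groups of $A(X)$ are the homology groups of $X$. To our knowledge, the groups have not been classified for polyhedra of dimension greater than one, or for closed manifolds.

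In this paper we show that these homotopy invariants, together with dimension, are complete for all finite CW-complexes (Theorems 4.1 and 4.2). The same method decides freeness for closed subgroups whose coset space is a finite complex and whose quotient map has a local section (Theorem 4.5). For example, if such a subgroup of the Graev free group on $I$ has a closed manifold of positive dimension as its coset space, then it is free if and only if the manifold is a sphere. We also obtain a retract of a free topological group that is not free. The abelian subgroup problem has a different answer: among closed subgroups with locally compact quotient, only the open ones are free (Theorem 4.9).

The starting observation is that, in a topological group, changing the attaching map of a cell by a homotopy does not change the *isomorphism* type. Several other ingredients are borrowed. The changes of variables using retractions go back to Graev and Okunev. Cell trading is due to Whitehead [27] and Wall [25]. The correspondence between cells of a group and cells of its classifying space is Kan's [11], and our universal bundle is a variant of constructions of Milnor [15] and Kan. Homotopy theory was used to obstruct freeness by Clarke [5].

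## §2. Preliminaries

A *complex* is a nonempty finite CW-complex, pointed at a vertex when necessary. We write $D^k$ for the closed $k$-ball, $S^{k-1}$ for its boundary ($S^{-1}=\emptyset$), and $\Sigma$ for suspension. Homology is integral. Unless stated otherwise, maps and homomorphisms are continuous, and $\cong$ denotes topological isomorphism. Maps into a group are multiplied pointwise.

We treat two categories together: all topological groups (the *general case*) and abelian topological groups (the *abelian case*). No separation axiom is imposed. Both categories have colimits, and $*$ denotes the coproduct. The letter $\Gamma$ stands for an arbitrary object. By Yoneda's lemma, a bijection $\operatorname{Hom}(G,\Gamma)\to\operatorname{Hom}(G',\Gamma)$ natural in $\Gamma$ comes from an isomorphism $G\cong G'$. Most of our isomorphisms are obtained in this way.

**Definition 2.1** ([9]). For a pointed Tychonoff space $X$, the Graev groups $F_*(X)$ and $A_*(X)$ represent, in the two categories, the functor of based maps $X\to\Gamma$. We write $V(X)$ for either of them. A group is *free* if it is isomorphic to some $V(X)$, and *projective* if it is a retract of a free group. ∎

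The substitution $u\mapsto u(x)^{-1}u$ shows that $V(X)$ does not depend on the base point. Markov's groups are $V(X_+)\cong V(X)*\mathbb Z$, where $X_+$ is $X$ with an isolated base point added. So results on subgroups of Graev groups cover Markov groups too.

**Theorem 2.2** (see [1, Ch. 7]). *The group $V(X)$ is Hausdorff and algebraically free on $X\setminus\{*\}$. The sets $V_l(X)$ of words of length at most $l$ are closed, and every compact set lies in one of them. If $X$ is compact, then $V(X)$ is the direct limit of the compact spaces $V_l(X)$.* ∎

**Definition 2.3.** Given $\varphi:S^{k-1}\to G$, let $G[\varphi]$ be the pushout representing the pairs
$$(h,u),\qquad h\in\operatorname{Hom}(G,\Gamma),\quad u:D^k\to\Gamma,\quad u|_{S^{k-1}}=h\varphi .$$
We say that $G[\varphi]$ is obtained by *attaching a $k$-cell*. The universal map $e:D^k\to G[\varphi]$ is its *characteristic map*. A group is *cellular of dimension $n$* if it can be obtained from the trivial group by attaching finitely many cells, the largest of which has dimension $n$. ∎

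If $X$ is a complex of dimension $n\ge1$, then $V(X)$ is cellular of dimension $n$. Put $E_k=V(D^k)$. A finite coproduct of groups $E_k$ with $k\le n$ is called a *disc group of dimension at most $n$*.

A homotopy of homomorphisms $G\to T$ is a homomorphism into the path group $C(I,T)$. A based homotopy of spaces induces a homotopy of homomorphisms of their free groups. In particular, $G\to G*E_k$ is a homotopy equivalence. A homomorphism is a *weak equivalence* if it induces isomorphisms on all $\pi_i$, $i\geq0$. We take $BG=|\overline W\operatorname{Sing}G|$ as the classifying space of $G$.

**Theorem 2.4** (Kan, Milnor, Quillen, Dold; see [8, Ch. III and V], [17]).

(a) *Simplicial groups form a model category in which all objects are Kan complexes and fibrant, and the maps of free simplicial groups induced by $\partial\Delta^k\subset\Delta^k$ are cofibrations. The functor $\overline W$ is the right adjoint of a Quillen equivalence with reduced simplicial sets.*

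(b) *For a pointed simplicial set $S$, the space $|\overline WF_*(S)|$ is naturally weakly equivalent to $\Sigma|S|$.*

(c) *Normalization is an equivalence between simplicial abelian groups and non-negatively graded chain complexes. It takes homotopy groups to homology groups.* ∎

**Theorem 2.5** (see Stallings [24]). *The Whitehead group of a finitely generated free group $\pi$ vanishes. That is, every invertible matrix over $\mathbb Z[\pi]$ becomes, after adding an identity block, a product of elementary matrices and diagonal matrices with entries $\pm g$, $g\in\pi$.* ∎

## §3. Auxiliary constructions

Lemmas 3.1–3.5 apply in both categories. An isomorphism is *relative to $G$* if it commutes with the given homomorphisms from $G$.

**Lemma 3.1.** *If $\varphi,\varphi':S^{k-1}\to G$ are homotopic, then $G[\varphi]\cong G[\varphi']$ relative to $G$. The same holds if $\varphi'=g\varphi$ for some $g\in G$.*

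*Proof.* In both cases $\varphi'\varphi^{-1}$ extends to a map $w:D^k\to G$. The rule $(h,u)\mapsto(h,(hw)\cdot u)$ is the required natural bijection. ∎

In particular, attaching maps of cells of positive dimension may be taken to be based.

**Lemma 3.2.** (a) *If $N$ is a retract of a compact Hausdorff space $Z$, then $V(Z)\cong V(N)*V(Z/N)$.*

(b) *Let $\psi:D^k\to G$ extend $\varphi$. Attach a $k$-cell $e$ along $\varphi$, and then a $(k+1)$-cell along the sphere whose hemispheres are $e$ and $\psi$. The result is isomorphic to $G*E_{k+1}$ relative to $G$.*

*Proof.* Let $r:Z\to N$ be a retraction. Maps $u:Z\to\Gamma$ with a prescribed restriction to $N$ correspond, by $u\mapsto u\cdot(ur)^{-1}$, to based maps $Z/N\to\Gamma$. This proves (a). For (b), take $Z=D^{k+1}$, let $N$ be the lower hemisphere of its boundary, and prescribe the restriction $h\psi$. Then $Z/N$ is a $(k+1)$-ball. ∎

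For a group $G$, put $\Lambda=\mathbb Z[\pi_0G]$ in the general case and $\Lambda=\mathbb Z$ in the abelian case. The group $\pi_0G$ acts on homotopy groups by conjugation.

**Lemma 3.3.** *Let $G$ be cellular, let $G'$ be obtained by attaching finitely many $k$-cells directly to $G$, and let $T$ be any group of the category.*

(a) *$G$ is a subgroup of $G'$, and the pair $(G',G)$ is $(k-1)$-connected. If $k\ge2$ and the attaching maps are based, then $\pi_k(G',G)$ is the free $\Lambda$-module on the characteristic maps.*

(b) *In the general case, $BG'$ is obtained from $BG$, up to homotopy, by attaching the corresponding $(k+1)$-cells. On cellular groups, $B$ takes coproducts to wedges. Homotopy classes of homomorphisms $G\to T$ correspond bijectively to based homotopy classes of maps $BG\to BT$.*

(c) *In the abelian case, if $\pi_iG\cong\pi_iT$ for all $i$, then there is a weak equivalence $G\to T$.*

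(d) *For a complex $X$ we have $BF_*(X)\simeq\Sigma X$ and $\pi_iA_*(X)\cong\widetilde H_i(X)$.*

*Proof.* Realization preserves finite products of countable simplicial sets [16]. So for a countable simplicial group $K$, the space $|K|$ is a topological group and
$$\operatorname{Hom}(|K|,\Gamma)=\operatorname{Hom}(K,\operatorname{Sing}\Gamma).$$
Realization therefore commutes with attaching cells along simplicial maps $\partial\Delta^k\to K$.

Since $K$ is a Kan complex, every map $S^{k-1}\to|K|$ is homotopic to a simplicial one. By Lemma 3.1 and induction, $(G',G)$ is the realization of a pair $(K',K)$ of simplicial groups built by attaching cells of the same dimensions. This replacement multiplies a characteristic map by a map into $G$, so it does not change its relative homotopy class.

The groups $K$ and $K'$ are cofibrant, and the pushouts defining them are homotopy pushouts. A Quillen equivalence preserves homotopy pushouts and morphism sets in the homotopy category. Thus Theorem 2.4(a),(b) gives (b).

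In the general case, (a) follows from (b), the isomorphisms $\pi_i(G',G)\cong\pi_{i+1}(BG',BG)$, and the relative Hurewicz theorem for universal covers. In the abelian case, the normalized chain complex of $K$ is free on the cells, and likewise for $K'$. This gives (a). It also gives (c), because any isomorphism from the homology of a free chain complex over $\mathbb Z$ to that of another chain complex is induced by a chain map.

For (d), replace $X$ by a homotopy equivalent finite simplicial complex and apply Theorem 2.4(b),(c). ∎

**Lemma 3.4.** (a) *Suppose that finitely many cells are attached to a cellular group $K$. Up to isomorphism relative to $K$, one may attach cells of the same dimensions in increasing order of dimension, with each $k$-cell attached to the group formed by $K$ and the cells of dimension less than $k$.*

(b) *If $G$ is cellular of dimension $n\ge1$ and $D$ is a disc group of dimension at most $n$, then $G\cong G*D$.*

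*Proof.* (a) Suppose that a $k$-cell is attached immediately after an $l$-cell with $l\ge k$. By Lemma 3.3(a), its attaching map can be homotoped into the group preceding the $l$-cell. By Lemma 3.1 this does not change the result, and the two cells can then be attached in either order. Repeat this operation.

(b) It suffices to treat $D=E_k$. By (a), $G=K[\varphi]$ with $\varphi:S^{n-1}\to K$. Choose a flat round $k$-ball $d$ in the interior of $D^n$ and a point $c\in d$. By Tietze's theorem there is a retraction $r:D^n\to d$ with $r(S^{n-1})=\{c\}$. Given $u:D^n\to\Gamma$, put
$$v=u(c)^{-1}\cdot u|_d,\qquad u'=u\cdot(vr)^{-1}.$$
Then $v$ is a based map on $d$. The map $u'$ is constant on $d$ and agrees with $u$ on $S^{n-1}$. The correspondence $u\mapsto(u',v)$ is bijective, with inverse $(u',v)\mapsto u'\cdot(vr)$. Since $D^n/d$ is homeomorphic to $D^n$ relative to the boundary, we obtain $G\cong G*E_k$. ∎

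The next lemma turns homotopy equivalences into isomorphisms.

**Lemma 3.5.** *Let $G$ and $G'$ be cellular groups of the same dimension $n\ge2$, and suppose that there is a weak equivalence $G\to G'$. In the general case, assume also that $\pi_0G$ is a free group. Then $G\cong G'$.*

*Proof.* Put $T=G'$. For $k=0,\dots,n$ we construct:

- a cellular group $K$;
- groups $G_1\cong G$ and $G_2\cong G'$, each obtained from $K$ by attaching cells of dimensions between $k$ and $n$;
- weak equivalences $a_i:G_i\to T$ that agree on $K$.

For $k=0$ take $K$ trivial.

Suppose that these data are given for some $k<n$. By Lemma 3.4(a), we may assume that the $k$-cells of both groups are attached directly to $K$. Let $e$ be a $k$-cell of $G_2$, with attaching map $\varphi:S^{k-1}\to K$. The map $a_2e$ extends $a_1\varphi$. Since $a_1$ is a weak equivalence, $\varphi$ extends to a map $\psi:D^k\to G_1$ such that $a_1\psi$ is homotopic to $a_2e$ relative to the boundary.

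Attach to $G_1$ a copy of $e$ along $\varphi$, and then a $(k+1)$-cell along $e\cup\psi$. Extend $a_1$ over the first cell by $a_2e$, and over the second by the homotopy. By Lemma 3.2(b), the new group is $G_1*E_{k+1}$. Hence the extended $a_1$ is still a weak equivalence, and the new group is still isomorphic to $G$ by Lemma 3.4(b).

Do this for every original $k$-cell of $G_2$, and symmetrically for every original $k$-cell of $G_1$. Enlarge $K$ by both families of $k$-cells. This gives the data for $k+1$.

At the last stage, $G_1$ and $G_2$ are obtained by attaching $n$-cells $e_1,\dots,e_r$ and $e'_1,\dots,e'_s$ directly to $K$, along based maps. As $n\ge2$, we have $\pi_0K=\pi_0T$. Let $\pi_n(T,K)$ be the relative homotopy group of the homomorphism $K\to T$. Its elements are represented by a based map $S^{n-1}\to K$ together with a null-homotopy of its image in $T$. By the five lemma, $a_1$ and $a_2$ induce isomorphisms
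$$\pi_n(G_1,K)\longrightarrow\pi_n(T,K)\longleftarrow\pi_n(G_2,K).$$
They are $\Lambda$-linear and commute with the boundary maps to $\pi_{n-1}K$. By Lemma 3.3(a), the $e_i$ and the $e'_j$ give two bases of $\pi_n(T,K)$. So $r=s$, and the bases differ by a matrix $R\in GL_r(\Lambda)$.

We may replace $R$ by $R\oplus(1)$. To do so, replace $K$ by $K*V(S^{n-1})$ and $G_i$ by $G_i*E_n$, and let $a_i$ be trivial on $E_n$. The two new $n$-cells represent the same element of the new group $\pi_n(T,K)$, and the isomorphism types of $G_1,G_2$ do not change. By Theorem 2.5, applied to the trivial group in the abelian case, we may therefore assume that $R$ is a product of elementary matrices with off-diagonal entry $\pm g$ and diagonal matrices with entries $\pm g$.

These matrices are realized by the substitutions
$$e'_i\mapsto e'_i\cdot g\,(e'_j)^{\pm1}g^{-1}\quad(j\ne i),\qquad e'_i\mapsto g\,(e'_i)^{\pm1}g^{-1},\qquad g\in K,$$
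because pointwise multiplication induces the addition in $\pi_n(G_2,K)$. Each substitution is an invertible change of variables in Definition 2.3. It therefore presents the same group $G_2$ as $K$ with $r$ cells attached.

After these substitutions, $e_i$ and $e'_i$ represent the same element of $\pi_n(T,K)$ for every $i$. Their attaching maps are then homotopic in $K$, and Lemma 3.1 gives $G_1\cong G_2$. ∎

For the rest of this section we work in the general case. Bundles are locally trivial principal right bundles. If $Q$ is an $\Omega$-bundle and $h:\Omega\to\Gamma$ is a homomorphism, then $Q_h=Q\times_\Omega\Gamma$ is the induced bundle.

**Lemma 3.6.** *Let $Q,Q'$ be $\Omega$-bundles over a complex $N$, and let $\alpha$ be an isomorphism between them over a possibly empty subcomplex $N_0$. Consider the pairs consisting of a homomorphism $h:\Omega\to\Gamma$ and an isomorphism $Q_h\to Q'_h$ extending $\alpha_h$. They are represented by a group obtained from $\Omega$ by attaching one $k$-cell for each $k$-cell of $N\setminus N_0$.*

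*Proof.* Suppose first that there is one such cell. Trivialize the pullbacks of $Q$ and $Q'$ to its characteristic ball $D^k$. Over $S^{k-1}$, the isomorphism $\alpha$ is then given by a map $\varphi:S^{k-1}\to\Omega$. Extensions of $\alpha_h$ correspond to maps $D^k\to\Gamma$ extending $h\varphi$, so $\Omega[\varphi]$ represents the pairs.

In general, pass to the induced $\Omega[\varphi]$-bundles, equip them with the universal extension of $\alpha$, and continue with the next cell. ∎

**Lemma 3.7.** *Let $X$ be a complex and $H$ a closed subgroup of $F=F_*(X)$. Suppose that $M=F/H$ is homeomorphic to a complex of positive dimension and that $F\to M$ has a local section. Then $H$ is cellular of dimension $n=\dim X+\dim M$.*

*Proof.* The group $F$ is not discrete, so $\dim X\ge1$. The map $F\to M$ is an $H$-bundle. Since $M$ is homogeneous, we may assume that the coset $H$ is a vertex $m_0$.

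*Step 1: homomorphisms of $H$ as bundles.* By an *$X$-bundle* we mean a $\Gamma$-bundle $Q$ over $M$, with a point $\xi_0$ over $m_0$ and a map $X\times Q\to Q$. This map must commute with $\Gamma$, cover the action of $X$ on $M$, and be the identity at the base point of $X$. To give such a map is to give an isomorphism between the pullbacks of $Q$ to $X\times M$ along the projection and along the action, equal to the identity over $\{*\}\times M$.

Each $h:H\to\Gamma$ gives the $X$-bundle $F_h=F\times_H\Gamma$, with $\xi_0=[1,1]$.

Conversely, on any $X$-bundle the action of $X$ extends to an action of the abstract group $F$. The map $(x,\xi)\mapsto x^{-1}\xi$ is continuous, since the inverse of a bundle isomorphism is continuous. By Theorem 2.2, the orbit map $g\mapsto g\xi_0$ is therefore continuous on $F$. The equation $g\xi_0=\xi_0h(g)$ defines a homomorphism $h:H\to\Gamma$, and $[g,\gamma]\mapsto g\xi_0\gamma$ is the unique isomorphism of $X$-bundles $F_h\to Q$.

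Thus $\operatorname{Hom}(H,\Gamma)$ is naturally the set of isomorphism classes of $X$-bundles.

*Step 2: $H*D$ is cellular of dimension at most $n$, for some disc group $D$ of dimension at most $n$.* A *framing* of a bundle over $M$ is a choice of a lift of the characteristic map of each cell of $M$. Framed bundles have no nontrivial automorphisms.

We claim that isomorphism classes of framed $\Gamma$-bundles are represented by a cellular group $\Omega$ of dimension at most $\dim M$, with a universal framed bundle $U$. We use induction on the cells of $M$. By clutching, extending a framed bundle over a new $k$-cell amounts to trivializing its pullback to $S^{k-1}$. Lemma 3.6, with $N=S^{k-1}$, supplies the inductive step.

Now apply Lemma 3.6 to the two pullbacks of $U$ to $X\times M$, with $N_0=\{*\}\times M$. We obtain a cellular group $\Omega'$ of dimension at most $n$. It represents framed $X$-bundles in which $\xi_0$ is the frame at $m_0$.

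For each cell $c\ne m_0$ of $M$, fix a lift $\sigma_c$ to $F$ of its characteristic map. The lifts to $F_h$ are exactly the maps $[\sigma_c,u_c]$ with $u_c:D^{\dim c}\to\Gamma$ arbitrary. By Step 1, $\Omega'$ is therefore the coproduct of $H$ and the groups
$$F(D^{\dim c})\cong E_{\dim c}*\mathbb Z,\qquad c\ne m_0 .$$
For each factor $\mathbb Z$, attach a $1$-cell joining the identity to its generator. This turns the factor into $E_1$ and completes Step 2.

*Step 3: $E_n$ is a free factor of $H$.* Choose a section $\sigma:O\to F$, where $O$ is an open subset of a top-dimensional open cell of $M$. Shrinking $O$, we may assume that the length of $\sigma(m)$ is bounded. The set where it attains its maximum $l$ is open, so we may assume that it is constant.

The multiplication map $(X\sqcup X^{-1})^l\to V_l(X)$ is closed, and it is one-to-one over the words of length exactly $l$. Hence the letters of $\sigma(m)$ depend continuously on $m$. Since $\dim X\ge1$, we can shrink $O$ again so that all these letters avoid some nonempty open subset $O'$ of a top-dimensional open cell of $X$.

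Fix $y\in O'$. By continuity of the action there are top-dimensional closed balls $W_1\subset O'\setminus\{y\}$ and $W_2\subset O$ such that $y^{-1}xm\in O$ for all $(x,m)$ in the $n$-ball $W=W_1\times W_2$. Define $\beta:W\to H$ by
$$\beta(x,m)=\sigma(y^{-1}xm)^{-1}\,y^{-1}\,x\,\sigma(m).$$
The only letter of this word that lies in $W_1$ is the displayed $x$.

Let $h:H\to\Gamma$ be a homomorphism, and let $w:W\to\Gamma$ equal $1$ on $\partial W$. Modify the action of $X$ on $F_h$ over $W$ by
$$x\bullet[\sigma(m),\gamma]=[x\sigma(m),\,w(x,m)\gamma],\qquad (x,m)\in W,$$
and leave it unchanged elsewhere. This gives another $X$-bundle, and hence, by Step 1, a homomorphism $h^w:H\to\Gamma$. Letters outside $W_1$ act as before. In particular $\sigma(m)\bullet\xi_0=[\sigma(m),1]$ for $m\in O$. It follows that
$$h^w\beta=(h\beta)\cdot w,\qquad (h^w)^{w'}=h^{ww'},\qquad h^1=h. \tag{1}$$
The construction is natural in $\Gamma$.

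Choose an $n$-ball $d$ in the interior of $W$, a point $z_0\in d$, and a retraction $r:W\to d$ with $r(\partial W)=\{z_0\}$. Let $H_1$ be the quotient of $H$ by the relations $\beta(z)=\beta(z_0)$, $z\in d$. Send a pair consisting of $h_1\in\operatorname{Hom}(H_1,\Gamma)$ and a based map $v:d\to\Gamma$ to $h_1^{\,vr}\in\operatorname{Hom}(H,\Gamma)$. By (1) this is a bijection, with inverse
$$v=(h\beta(z_0))^{-1}\cdot h\beta|_d,\qquad h_1=h^{(vr)^{-1}}.$$
Thus $H\cong H_1*E_n$.

By Lemma 3.4(b), $E_n\cong E_n*D*E_n$. Hence $H\cong(H*D)*E_n$, which is cellular of dimension $n$ by Step 2. ∎

## §4. Main results

**Theorem 4.1.** *For nonempty finite CW-complexes $X$ and $Y$ the following are equivalent.*

(i) $F(X)\cong F(Y)$.

(ii) $F_*(X)\cong F_*(Y)$.

(iii) *$\dim X=\dim Y$, and $\Sigma X$ is homotopy equivalent to $\Sigma Y$.*

**Theorem 4.2.** *For nonempty finite CW-complexes $X$ and $Y$ the following are equivalent.*

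(i) $A(X)\cong A(Y)$.

(ii) $A_*(X)\cong A_*(Y)$.

(iii) *$\dim X=\dim Y$, and $H_i(X)\cong H_i(Y)$ for all $i$.*

*Proof of Theorems 4.1 and 4.2.* (ii)⇒(i): take the coproduct with $\mathbb Z$.

(i)⇒(iii): the dimensions agree by Theorem 1.4. In the abelian case, Lemma 3.3(d) finishes the proof. In the general case it gives $\Sigma(X_+)\simeq\Sigma(Y_+)$.

Let $X'$ be a wedge of the components of $X$, and let $C_X$ be a wedge of circles, one for each component. Then $\Sigma(X_+)\simeq\Sigma X'\vee C_X$, where $\Sigma X'$ is simply connected. Use the same notation for $Y$. The equivalence is an isomorphism on $\pi_1$, so its restriction to $C_X$ is homotopic to an equivalence $C_X\to C_Y$. Passing to mapping cones gives $\Sigma X'\simeq\Sigma Y'$. Restoring all but one of the circles gives $\Sigma X\simeq\Sigma Y$.

(iii)⇒(ii): let $n$ be the common dimension. Lemma 3.3 provides a weak equivalence $V(X)\to V(Y)$, and $\pi_0F_*(X)=\pi_1\Sigma X$ is free. If $n\ge2$, apply Lemma 3.5.

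The case $n=0$ is clear. If $n=1$, let $b_0,b_1$ be the Betti numbers of $X$. The group $V(X)$ is the coproduct of $V(X')$ and $b_0-1$ copies of $\mathbb Z$. Apply Lemma 3.2(a) to a maximal tree of $X'$, and then to its edges. By Lemma 3.4(b), the resulting number of factors $E_1$ may be replaced by one. So $V(X)$ is the coproduct of $E_1$, of $b_0-1$ copies of $\mathbb Z$, and of $b_1$ copies of $V(S^1)$. The same holds for $V(Y)$. ∎

**Corollary 4.3.** *Let $M$ and $N$ be closed manifolds with CW-structures, for instance smooth ones. Then $A(M)\cong A(N)$ if and only if $M$ and $N$ have isomorphic homology, and $F(M)\cong F(N)$ if and only if $\Sigma M\simeq\Sigma N$. For $n\geq 1$, $F(M)\cong F(S^n)$ if and only if $M$ is a homology $n$-sphere.*

*Proof.* The dimension of a closed manifold is determined by its homology modulo $2$. The suspension of a homology $n$-sphere is simply connected, and hence homotopy equivalent to $S^{n+1}$. ∎

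For example, $S^2\times S^2$ and $\mathbb CP^2\#\mathbb CP^2$ have isomorphic free abelian topological groups. Their free topological groups are not isomorphic, because $Sq^2$ distinguishes the suspensions.

**Corollary 4.4.** *Theorems 4.1 and 4.2 hold, with the condition on dimension omitted, for compact metrizable ANRs that contain a Hilbert cube.*

*Proof.* Let $X$ be such a space and $Z$ a compact metrizable AR. The wedge $Z'$ of a sequence of copies of $Z$ with diameters tending to zero is an AR, so it embeds in $X$ as a retract. As $Z'$ is homeomorphic to $Z'\vee Z$, Lemma 3.2(a) gives $V(X)\cong V(X)*V(Z)$. This applies in particular to $X=I^\omega$.

By West's theorem [26], there is a homotopy equivalence from $X$ to a complex $P$. Its mapping cylinder $C$ is a compact ANR that deformation retracts onto both $X$ and $P$. So $C/X$ and $C/P$ are ARs, and
$$V(X)*V(C/X)\cong V(C)\cong V(P)*V(C/P).$$
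Taking the coproduct with $V(I^\omega)$ gives $V(X)\cong V(P)*V(I^\omega)$.

Here $P$ may be replaced by $P\vee D^n$ for any $n$. Hence (iii)⇒(ii) follows from the case of complexes. The other implications are proved as before, since $V(P)\to V(P)*V(I^\omega)$ is a homotopy equivalence. ∎

We come to the subgroup theorem.

**Theorem 4.5.** *Let $X$ be a finite CW-complex and $H$ a closed subgroup of $F_*(X)$. Suppose that the coset space $M$ is homeomorphic to a finite CW-complex of positive dimension and that the quotient map has a local section. Put $n=\dim X+\dim M$. The following are equivalent.*

(i) *$H$ is the Graev free topological group on a finite CW-complex.*

(ii) *$H$ is the Graev free topological group on a finite CW-complex of dimension $n$.*

(iii) *$BH$ is homotopy equivalent to the suspension of a finite CW-complex.*

*Moreover, $H\cong F_*(Y)$ for every $n$-dimensional finite CW-complex $Y$ with $\Sigma Y\simeq BH$.*

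*Proof.* By Lemma 3.7, $H$ is cellular of dimension $n\ge2$. The last assertion follows from Lemmas 3.3 and 3.5, since $\pi_1\Sigma Y$ is free. The implication (ii)⇒(i) is trivial, and (i)⇒(iii) is Lemma 3.3(d).

(iii)⇒(ii): let $BH\simeq\Sigma Y$. We must adjust the dimension of $Y$ without changing the homotopy type of its suspension. We may replace $Y$ by a wedge of its components together with isolated points, so it suffices to adjust a connected $Y$.

By Lemma 3.3(b), $BH$ is homotopy equivalent to a complex of dimension at most $n+1$. Thus $H_n(Y)$ is free and $H_i(Y)=0$ for $i>n$. The group of cellular $n$-chains of $Y$ therefore splits as $\partial C_{n+1}\oplus C'$.

Represent a basis of $C'$ by maps $(D^n,S^{n-1})\to(Y^{(n)},Y^{(n-1)})$. This is possible because $n\ge2$ and $Y$ is connected. Attach the corresponding cells to $Y^{(n-1)}$. The resulting connected complex $Y'$ maps to $Y$ by a homology isomorphism, so $\Sigma Y'\simeq\Sigma Y$ by Whitehead's theorem. The complex $Y'\vee D^n$ has the required dimension. ∎

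The space $BH$ is, up to homotopy, the total space of a fibration over $\Sigma X$ with fibre $M$. Consequently, if $H\cong F_*(Y)$ with $Y$ a complex, the reduced Euler characteristics satisfy
$$\widetilde\chi(Y)-1=\chi(M)\,(\widetilde\chi(X)-1).$$
For finite discrete $X$ and $M$, the same identity is Schreier's index formula.

The next theorem applies, by Lemma 3.7, to all the subgroups in Theorem 4.5.

**Theorem 4.6.** *For a cellular group $G$ in the general case, the following are equivalent.*

(i) *$G$ is projective.*

(ii) *$BG$ is a co-H-space.*

(iii) *$G$ is a retract of $F_*(Y)$ for some finite CW-complex $Y$.*

*If $G$ is free on any Tychonoff space, then $BG$ has a homotopy associative comultiplication.*

*Proof.* (iii)⇒(i) is trivial.

(i)⇒(ii): for a pointed space $Z$, define $F_*(Z)\to F_*(Z)*F_*(Z)$ by sending $z$ to the product of its two copies. This homomorphism is coassociative, and its compositions with both projections are the identity. A retract $G$ inherits a homomorphism $G\to G*G$ with the latter property. Applying $B$ and Lemma 3.3(b) proves (ii), and also the last assertion.

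(ii)⇒(iii): a co-H-space is a homotopy retract of the suspension of its loop space [7]. Since $BG$ has the homotopy type of a complex, it is then a homotopy retract of $\Sigma Y$ for some complex $Y$. Put $L=F_*(Y)$. By Lemma 3.3 there are homomorphisms $i:G\to L$ and $r:L\to G$, and a homotopy of homomorphisms $h_t$ from $ri$ to the identity.

We construct, cell by cell, a homotopy of homomorphisms $s_t:G\to L$ with $s_0=i$ and $rs_t=h_t$, enlarging $L$ and extending $r$ as we go. Let $e$ be the next cell, of dimension $k$. Put
$$\eta(z,t)=h_te(z),\qquad J=(D^k\times\{0\})\cup(S^{k-1}\times I).$$
A lift $\lambda:J\to L$ of $\eta|_J$ is already prescribed. Let $\rho:D^k\times I\to J$ be a retraction. The map $(\eta\rho)^{-1}\cdot\eta$ is trivial on $J$, so it defines a homomorphism from $F_*((D^k\times I)/J)\cong E_{k+1}$ to $G$.

Replace $L$ by $L*E_{k+1}$ and extend $r$ by this homomorphism. If $q:D^k\times I\to E_{k+1}$ is the canonical map, then $(\lambda\rho)\cdot q$ extends $\lambda$ and lifts $\eta$. This extends $s_t$ over $e$.

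At the end $rs_1$ is the identity, and $L$ is free on a wedge of $Y$ and finitely many balls. ∎

**Corollary 4.7.** *In Theorem 4.5, let $X=I$ and let $M$ be a closed manifold of dimension $q\ge1$. The following are equivalent.*

(i) *$H$ is free on some Tychonoff space.*

(ii) *$H$ is projective.*

(iii) *$M$ is homeomorphic to $S^q$.*

(iv) $H\cong F_*(S^{q-1}\vee I^{q+1})$.

*Every closed connected smooth manifold of positive dimension occurs as such a coset space.*

*Proof.* The group $F_*(I)$ is contractible, so $M$ is connected and $BH\simeq M$. Thus (iii)⇒(iv) follows from Theorem 4.5. The implications (iv)⇒(i)⇒(ii) are trivial.

(ii)⇒(iii): we may assume $q\ge2$. By Theorem 4.6, $M$ is a co-H-space. Hence $\pi_1M$ is free, and cup products of classes of positive degree vanish. Poincaré duality modulo $2$ shows that $M$ is orientable. Duality modulo all primes then shows that it is a homology sphere. Its fundamental group is free and perfect, hence trivial. So $M$ is a homotopy sphere, and it is homeomorphic to $S^q$ by the solution of the topological Poincaré conjecture.

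For the last assertion, choose finitely many vector fields spanning every tangent space of $M$. Take a path of diffeomorphisms that starts at the identity and runs through their flows for all times in $[-1,1]$. It defines a continuous action of $F_*(I)$ on $M$. By the inverse function theorem, every orbit map has a local section. Hence the action is transitive, and a stabilizer is the required subgroup. ∎

**Corollary 4.8.** *For some finite CW-complex $Y$, the group $F_*(Y)$ has a retract that is not free on any Tychonoff space.*

*Proof.* Attach a $6$-cell to $F_*(S^2)$ along an element of order $3$ in $\pi_5F_*(S^2)\cong\pi_6S^3$. The classifying space of the resulting group is the corresponding complex $S^3\cup e^7$. This complex is a co-H-space [3] with no homotopy associative comultiplication [2]. Apply Theorem 4.6. ∎

In the abelian case there is a further obstruction to freeness.

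**Theorem 4.9.** *Let $X$ be a finite CW-complex and $H$ a closed subgroup of $A(X)$ such that $A(X)/H$ is locally compact. The following are equivalent.*

(i) *$H$ is a Graev free abelian topological group.*

(ii) *$H$ is a retract of a free abelian topological group.*

(iii) *$H$ is open.*

*Proof.* We have $A(X)\cong A_*(X')\oplus\mathbb Z^m$, where $X'$ is a wedge of the components of $X$. The first summand is connected. An open subgroup therefore has the form $A_*(X')\oplus\mathbb Z^j$, and is free. This proves (iii)⇒(i). The implication (i)⇒(ii) is trivial.

(ii)⇒(iii): suppose that $H$ is not open. The image of $A_*(X')$ is then a nontrivial connected open subgroup of $A(X)/H$. A nontrivial connected locally compact abelian group has a nontrivial one-parameter subgroup [10, §25]. Let $\theta:\mathbb R\to A(X)/H$ be one.

The quotient is the direct limit of the images of the compact metrizable sets of words of bounded length. So $\theta(I)$ lies in one of these images. Consequently $\theta|_I$ has a Borel lift $\sigma:I\to A(X)$ with relatively compact range and $\sigma(0)=0$. Extend it by $\sigma(s+k)=\sigma(s)+k\sigma(1)$ for $k\in\mathbb Z$. The Borel function
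$$c(s,t)=\sigma(s)+\sigma(t)-\sigma(s+t)$$
has period $1$ in both variables and takes values in a compact subset of $H$.

By (ii), we may regard $H$ as a subgroup of some $A(Y)$, with a homomorphic retraction $\rho:A(Y)\to H$. By Theorem 2.2, the lengths of the elements $c(s,t)$ in $A(Y)$ are bounded by some $l$. Let $c_y(s,t)\in\mathbb Z$ be the coefficient of $y\in Y$. This is a Borel function: the length $|\cdot|$ is lower semicontinuous, and $2c_y=|c+ly|-|c-ly|$. Put
$$f_y(s)=\int_0^1c_y(s,u)\,du .$$
Then $\sum_y|f_y(s)|\le l$. Integrating the identity
$$c(s,t)+c(s+t,u)=c(t,u)+c(s,t+u)$$
over a period in $u$ gives
$$c_y(s,t)=f_y(s)+f_y(t)-f_y(s+t).$$

Thus $f_y$ modulo $\mathbb Z$ is a Borel character of $\mathbb R/\mathbb Z$, and hence a continuous one. So there is an integer $\lambda_y$ such that
$$b_y(s)=f_y(s)+\lambda_ys\in\mathbb Z\qquad\text{for all }s.$$
If $\lambda_y\ne0$, then $\int_0^1|f_y|\ge\int_0^1\operatorname{dist}(\lambda_ys,\mathbb Z)\,ds=1/4$. At most $4l$ of the $\lambda_y$ are therefore nonzero. It follows that, for each $s$, only finitely many of the integers $b_y(s)$ are nonzero.

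Hence $b(s)=\sum_yb_y(s)\,y$ belongs to $A(Y)$, and $c(s,t)=b(s)+b(t)-b(s+t)$. The function $\sigma-\rho b:\mathbb R\to A(X)$ is then additive, and it lifts $\theta$. It must vanish, because a free abelian group has no nonzero divisible subgroup. This contradicts the choice of $\theta$. ∎

**Remark 4.10.** The identity map of the circle shows the difference between the two cases. The kernel of $F_*(S^1)\to S^1$ has as its classifying space the homotopy fibre of $S^2\to\mathbb CP^\infty$, which is $S^3$. By Theorem 4.5, this kernel is isomorphic to $F_*(S^2)$. The kernel of $A_*(S^1)\to S^1$ has trivial homotopy groups, yet by Theorem 4.9 it is not even projective.

**Remark 4.11.** The isomorphism problem for arbitrary compact spaces is not settled here. Nor do we treat non-abelian subgroups with a noncompact coset space or without a local section. We do not know whether a subgroup as in Theorem 4.5 can be free without being free on a finite complex. In the situation of Corollary 4.7 it cannot.
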